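\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}

\title[The Poisson boundary via Han's inequality]{The Poisson boundary of discrete subgroups of semisimple Lie groups via Han's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chawla, Forghani, Frisch and Tiozzo: the Poisson boundary of a finite entropy random walk on a Zariski-dense discrete subgroup of a semisimple Lie group is the Furstenberg boundary, with no moment condition. The main point is that the rounded Cartan projection of the walk has sublinear entropy. We deduce this from Han's inequality, by leaving out one increment at a time. The proof uses no backward walk, no flats, and no decomposition of the sample path into good and bad time intervals.
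\end{abstract}

\maketitle

\section{Introduction}

A bounded harmonic function on the unit disk is the Poisson integral of its boundary values. For a group with a probability measure $\mu$, the role of the circle is played by the \emph{Poisson boundary}. This measure space represents the bounded $\mu$-harmonic functions, and it describes the behaviour at infinity of the random walk $w_n := g_1\cdots g_n$ with independent increments of law $\mu$. Since its definition is abstract, one wants to know when it agrees with a boundary supplied by geometry.

For a semisimple Lie group $G$ the candidate is the \emph{Furstenberg boundary} $G/P$, with $P$ a minimal parabolic subgroup. Furstenberg \cite{Furstenberg} treated absolutely continuous measures. For measures on discrete subgroups, the identification was obtained by Ledrappier \cite{Ledrappier} and Kaimanovich \cite{Ka85} under a first moment condition, and then by Kaimanovich \cite{Ka00} under finite entropy and a logarithmic moment condition. Chawla, Forghani, Frisch and Tiozzo removed the moment condition, first for hyperbolic groups \cite{CFFT22} and then for discrete subgroups of semisimple groups \cite{CFFT25}.

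The purpose of this paper is to give a simpler proof of the latter result.

\begin{theorem}[{\cite[Theorem 1.1]{CFFT25}}]\label{T:intro}
Let $\Gamma$ be a discrete, Zariski-dense subgroup of a connected semisimple Lie group $G$ with finite center and no compact factors. If a probability measure $\mu$ on $\Gamma$ has finite entropy and its support generates $\Gamma$ as a semigroup, then the Poisson boundary of $(\Gamma,\mu)$ is $(G/P,\nu)$, where $\nu$ is the hitting measure.
\end{theorem}

We also recover the more general statement in \cite{CFFT25}, in which Zariski density is weakened; this is Theorem \ref{T:main} below. The entropy hypothesis cannot be dropped, by work of Chawla and Frisch \cite{CF}.

Let $\xi\in G/P$ be the limit point of the walk. By Kaimanovich's entropy criterion, one has to show that $H(w_n\mid\xi)=o(n)$. As in the \emph{pin-down} scheme of \cite{CFFT22,CFFT25}, we look for a small amount of information which, together with $\xi$, essentially determines $w_n$. In \cite{CFFT25} this information is gathered along the whole path. The walk is run in both time directions to produce a flat. Time is cut into intervals, which are classified by their visits near the flat and by the size of their steps. Four partitions then record the visiting times, the total displacement over good intervals, the increments around bad intervals, and a list of Weyl group elements, and $w_n$ is reconstructed from these data.

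We reveal only $\rho_n:=\lfloor r(w_n)\rfloor$, the radial part (or Cartan projection) of the endpoint, rounded to an integer vector. For $\mathrm{SL}(2,\RR)$ this is $\lfloor\log\Vert w_n\Vert\rfloor$. We prove two estimates.
\begin{enumerate}
\item $H(\rho_n)=o(n)$. For each single index $i$, the vector $r(w_n)$ is, with high probability, within bounded distance of
$$r(g_1\cdots g_{i-1})+r(g_{i+1}\cdots g_n),$$
which does not involve $g_i$. So a coarse rounding of $r(w_n)$ has small entropy given the increments other than $g_i$. By Han's inequality, its entropy is at most the sum of these $n$ small terms.
\item $H(w_n\mid \xi,\rho_n)=o(n)$. The point $\xi$ and the vector $r(w_n)$ serve as approximate polar coordinates for $w_n$. With high probability they locate it up to bounded distance, and $\Gamma$ is discrete.
\end{enumerate}
Both approximations come from one elementary computation, Lemma \ref{L:polar}. The saving lies in (1): we examine one increment at a time, so we never need to know how the exceptional times are arranged along the path, or what the walk does during them. Beyond the structure theory of $G$, we quote only the classical results which provide the hitting measure (Section \ref{S:hitting}) and the entropy criterion. These are also the starting point of \cite{CFFT25}.

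Several ingredients have precedents. Forghani and Tiozzo \cite{FT} used the two steps above on free semigroups. There word length is additive, so that (1) is the vanishing of asymptotic entropy for a random walk on $\mathbb{N}$. Step (2) is close to Kaimanovich's ray approximation \cite{Ka85,Ka00} and to the use of shadows by Gou\"ezel, Math\'eus and Maucourant \cite{GMM}. Comparing the radial part with the Iwasawa cocycle is a standard technique \cite{BQ}. Lemma \ref{L:rare}, on the entropy of rare events, is \cite[Lemma 2.4]{CFFT22}, and we include its short proof. Han's inequality \cite{Han} appears in the form we need in work on the stability of learning algorithms \cite{RRTWX}. Its analogue for variance, the Efron--Stein inequality, was applied to almost additive functions of random walks by Mathieu and Sisto \cite{MS}. Our contribution is the proof of (1) by this inequality, which to our knowledge is new.

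\section{Semisimple Lie groups}

Let $G$ be a connected semisimple Lie group with finite center and Lie algebra $\fg$. The structure theory used here can be found in \cite[Chapters VI and VII]{Knapp}.

Fix an Iwasawa decomposition $G=KAN$. We identify the Lie algebra $\fa$ of $A$ with $\RR^d$ by choosing a basis. For $v\in\fa$, we write $\Vert v\Vert$ for the $\ell^1$ norm and $\lfloor v\rfloor$ for the coordinatewise integer part. For a root $\alpha$, the element $\mathrm{Ad}(\exp v)$ acts on the root space $\fg_\alpha$ as multiplication by $e^{\alpha(v)}$. The group $N$ corresponds to the positive roots, and we let $N^-$ correspond to the negative ones. Let $\overline{\fa^+}$ be the closed Weyl chamber, on which all positive roots are nonnegative.

Let $M$ be the centralizer of $A$ in $K$, and $P:=MAN$. The map
$$\chi:P\to\fa,\qquad \chi(m\exp(v)y):=v\qquad(m\in M,\ v\in\fa,\ y\in N)$$
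is a continuous homomorphism. In the special linear group, one can take $K$ to be the rotation group, $P$ the upper triangular matrices and $N^-$ the unipotent lower triangular matrices; then $\chi$ lists the logarithms of the moduli of the diagonal entries.

\subsection{The polar and Bruhat decompositions}

Every $g\in G$ has a \emph{polar decomposition}
$$g=k\exp(r(g))\,l,\qquad k,l\in K,\quad r(g)\in\overline{\fa^+}.$$
The vector $r(g)$ is unique, and is called the \emph{radial part} of $g$.

The \emph{Bruhat decomposition} partitions $G$ into the cells $N^-\tau P$, where $\tau$ runs over the Weyl group. The cell $N^-P$ is open, and the others are called \emph{degenerate}.

We call a subset of $G$ \emph{bounded} if it is relatively compact. If $C\subseteq N^-$ and $C'\subseteq P$ are bounded, then so are
\begin{equation}\label{E:conj}
\bigcup_{a\in\exp\overline{\fa^+}}aCa^{-1}\qquad\text{and}\qquad\bigcup_{a\in\exp\overline{\fa^+}}a^{-1}C'a.
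\end{equation}
Indeed, $a$ commutes with $MA$, while in exponential coordinates on $N^-$ and on $N$ respectively, these conjugations multiply each root space by a number in $(0,1]$.

\subsection{The Furstenberg boundary}

The \emph{Furstenberg boundary} is the compact space $B:=G/P\cong K/M$. The map $u\mapsto uP$ is a homeomorphism from $N^-$ onto an open subset of $B$. For $C\subseteq N^-$ we regard $CP$ as a subset of $B$.

Fix a Borel map $s:B\to K$ with $s(b)P=b$ for all $b$. For $g\in G$ and $b\in B$, the element $s(gb)^{-1}g\,s(b)$ fixes the coset $P$, so it belongs to $P$. We can therefore define an \emph{error term} $p(g,b)\in P$ by
\begin{equation}\label{E:error}
s(gb)^{-1}g\,s(b)=\exp(r(g))\,p(g,b).
\end{equation}
Applying $\chi$ to this element gives the Iwasawa cocycle
\begin{equation}\label{E:sigma}
\sigma(g,b):=\chi\big(s(gb)^{-1}g\,s(b)\big)=r(g)+\chi(p(g,b)).
\end{equation}
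Since $\chi$ is a homomorphism, $\sigma(gh,b)=\sigma(g,hb)+\sigma(h,b)$.

The next lemma contains all the geometry that we need.

\begin{lemma}\label{L:polar}
For every bounded $C\subseteq N^-$ there is a compact $D\subseteq P$ with the following property. If $g=kal$ is a polar decomposition and $b\in B$ satisfies $lb\in CP$, then $p(g,b)\in D$.
\end{lemma}

\begin{proof}
Write $lb=uP$ with $u\in C$, and put $u':=aua^{-1}$. Then $gb=kauP=ku'P$, so $s(gb)=ku'q$ for some $q\in P$. By \eqref{E:conj}, $u'$ lies in a bounded set depending only on $C$, and hence so does $q^{-1}=s(gb)^{-1}ku'$. Now
$$p(g,b)=a^{-1}(ku'q)^{-1}\,kal\,s(b)=(a^{-1}q^{-1}a)\,u^{-1}\,l\,s(b).$$
By \eqref{E:conj} again, each factor on the right lies in a bounded set depending only on $C$. As $P$ is closed, the lemma follows.
\end{proof}

\section{Random walks, Poisson boundary and entropy}

Let $\mu$ be a probability measure on a countable group $\Gamma$. Let $(g_i)_{i\geq1}$ be independent with law $\mu$, and let $w_n:=g_1\cdots g_n$, with $w_0$ the identity.

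We write $H(X)$ for the Shannon entropy of a countably valued random variable $X$, and $H(X\mid Y)$ for its mean conditional entropy given an arbitrary random variable $Y$. We say that $\mu$ has \emph{finite entropy} if $H(g_1)<\infty$. We use the chain rule, the fact that conditioning does not increase entropy, and their consequence
\begin{equation}\label{E:reveal}
H(X\mid Y)\leq H(Z\mid Y)+H(X\mid Y,Z).
\end{equation}
If each value of $Y$ leaves at most $m$ possible values for $X$, then $H(X\mid Y)\leq\log m$.

\subsection{Poisson boundary}

The \emph{Poisson boundary} of $(\Gamma,\mu)$ is the space of ergodic components of the time shift on the space of sample paths, and a \emph{$\mu$-boundary} is an equivariant quotient of it. A sample path thus determines a random point $\xi$ in any $\mu$-boundary. We use Kaimanovich's entropy criterion.

\begin{theorem}[{\cite[Theorem 2]{Ka85}; see also \cite[Theorem 4.6]{Ka00}}]\label{T:criterion}
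Suppose that $\mu$ has finite entropy. A $\mu$-boundary, with boundary point $\xi$, is the Poisson boundary if and only if $H(w_n\mid\xi)=o(n)$.
\end{theorem}

\subsection{Entropy}

For a random element $g$ of $\Gamma$ and an event $E$, let $g^E$ be the random variable equal to $g$ on $E$, and to a symbol $*\notin\Gamma$ outside $E$. The event need not be independent of $g$.

\begin{lemma}[Rare events]\label{L:rare}
Suppose that $\mu$ has finite entropy. There is a function $\psi:[0,1/3]\to[0,\infty)$, depending only on $\mu$, such that $\psi(\delta)\to0=\psi(0)$ as $\delta\to0$, and
$$H(g^E)\leq\psi(\delta)$$
whenever $g$ has law $\mu$ and $\PP(E)\leq\delta$.
\end{lemma}

\begin{proof}
The function $\varphi(t):=-t\log t$ increases on $[0,1/3]$ and satisfies $\varphi(1-t)\leq t$. Therefore
\begin{align*}
H(g^E)&=\varphi(1-\PP(E))+\sum_{\gamma\in\Gamma}\varphi\big(\PP(E\cap\{g=\gamma\})\big)\\
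&\leq\delta+\sum_{\gamma\in\Gamma}\varphi\big(\min\{\delta,\mu(\gamma)\}\big)=:\psi(\delta).
\end{align*}
Finite entropy gives $\psi(1/3)<\infty$, so $\psi(\delta)\to0$ by dominated convergence.
\end{proof}

When $n$ is fixed, we write $\hat g_i:=(g_1,\dots,g_{i-1},g_{i+1},\dots,g_n)$.

\begin{lemma}[Han's inequality]\label{L:Han}
Suppose that $\mu$ has finite entropy. If $Z$ is a function of $(g_1,\dots,g_n)$, then
$$H(Z)\leq\sum_{i=1}^nH(Z\mid\hat g_i).$$
\end{lemma}

\begin{proof}
By independence, $H(g_i)=H(g_i,Z\mid\hat g_i)=H(Z\mid\hat g_i)+H(g_i\mid Z,\hat g_i)$. Hence
\begin{align*}
H(Z)&=H(g_1,\dots,g_n)-H(g_1,\dots,g_n\mid Z)\\
&=\sum_{i=1}^n\big(H(g_i)-H(g_i\mid Z,g_1,\dots,g_{i-1})\big)\\
&\leq\sum_{i=1}^n\big(H(g_i)-H(g_i\mid Z,\hat g_i)\big)=\sum_{i=1}^nH(Z\mid\hat g_i).\qedhere
\end{align*}
\end{proof}

\section{Random walks on semisimple Lie groups}

\subsection{The hitting measure}\label{S:hitting}

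Now let $\Gamma$ be a countable subgroup of $G$. The following conditions are due to Guivarc'h and Raugi \cite[Definitions 2.1 and 2.5]{GR85}.

\begin{definition}
The measure $\mu$ is \emph{contracting} if the closed semigroup generated by its support contains a sequence $(h_n)$ with $\alpha(r(h_n))\to+\infty$ for every positive root $\alpha$. It is \emph{totally irreducible} if finitely many left translates of degenerate Bruhat cells never cover a conjugate of the closed group generated by its support.
\end{definition}

Both conditions hold under the hypotheses of Theorem \ref{T:intro}, by Zariski density \cite{GM,GR89}.

\begin{theorem}[{\cite[Theorem 2.6]{GR85}}]\label{T:GR}
If $\mu$ is totally irreducible and contracting, then $B$ carries a unique $\mu$-stationary probability measure $\nu$. It gives zero mass to all translates of degenerate cells; that is,
\begin{equation}\label{E:irreducible}
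\nu\{b\in B: gb\in N^-P\}=1\qquad\text{for every }g\in G.
\end{equation}
Almost surely, $w_n\nu$ converges weakly to the Dirac mass at a random point $\xi\in B$.
\end{theorem}

From now on $\mu$ is totally irreducible and contracting. By stationarity, $\xi$ has law $\nu$, which is called the \emph{hitting measure}. As a function of the sample path, $\xi$ is equivariant and invariant under the time shift, so $(B,\nu)$ is a $\mu$-boundary.

For $0\leq i\leq j$ put $w_{i,j}:=w_i^{-1}w_j=g_{i+1}\cdots g_j$. The point $\xi_j:=w_j^{-1}\xi$ is the limit point of the walk with increments $g_{j+1},g_{j+2},\dots$. Thus $\xi_j$ has law $\nu$, it is independent of $w_{i,j}$, and $w_{i,j}\xi_j=\xi_i$.

\subsection{Tightness}

A family of random variables is \emph{tight} if for every $\delta>0$ there is a compact set in which each member of the family lies with probability at least $1-\delta$. Tightness is preserved by continuous maps. By a union bound, it is also preserved by sums in $\fa$ and products in $G$ of a fixed number of terms, however these depend on each other.

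\begin{lemma}\label{L:tight}
The family $p_{i,j}:=p(w_{i,j},\xi_j)$, for $0\leq i\leq j$, is tight in $P$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and exhaust $N^-$ by bounded open subsets $C_1\subseteq C_2\subseteq\cdots$. The functions
$$f_m(l):=\nu\{b: lb\in C_mP\},\qquad l\in K,$$
are lower semicontinuous by Fatou's lemma, and they increase to $1$ by \eqref{E:irreducible}. The open sets $\{f_m>1-\delta\}$ thus increase and cover the compact group $K$, so one of them equals $K$. Lemma \ref{L:polar}, applied to the corresponding $C_m$, gives a compact $D\subseteq P$ with
$$\nu\{b:p(g,b)\in D\}>1-\delta\qquad\text{for every }g\in G.$$
Since $\xi_j$ has law $\nu$ and is independent of $w_{i,j}$, we get $\PP(p_{i,j}\in D)\geq1-\delta$.
\end{proof}

\begin{corollary}\label{C:tight}
The following families are tight, in $\fa$ and in $G$ respectively:
\begin{enumerate}
\item $\Delta_{n,i}:=r(w_n)-r(w_{i-1})-r(w_{i,n})$, for $1\leq i\leq n$;
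\item $\exp(-r(w_n))\,s(\xi)^{-1}w_n$, for $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The cocycle identity gives
$$\sigma(w_n,\xi_n)=\sigma(w_{i-1},\xi_{i-1})+\sigma(g_i,\xi_i)+\sigma(w_{i,n},\xi_n).$$
By \eqref{E:sigma}, this says that
$$\Delta_{n,i}=r(g_i)+\chi(p_{0,i-1})+\chi(p_{i-1,i})+\chi(p_{i,n})-\chi(p_{0,n}).$$
The law of $r(g_i)$ does not depend on $i$, and the other four terms are tight by Lemma \ref{L:tight}. This proves (1). By \eqref{E:error}, the element in (2) equals $p_{0,n}\,s(\xi_n)^{-1}$, and $s(\xi_n)$ lies in the compact group $K$.
\end{proof}

\section{The leave-one-out argument}

Throughout this section $\mu$ has finite entropy, $\psi$ is the function of Lemma \ref{L:rare}, and
$$\rho_n:=\lfloor r(w_n)\rfloor\in\mathbb{Z}^d\subseteq\fa.$$

\subsection{Entropy of the radial part}

We round $r(w_n)$ to a grid of mesh $n$. The grid is translated at random, a standard device which makes nearby points unlikely to fall in different cells. If $U$ is uniform in $[0,1)^d$, then for all $x,y\in\RR^d$
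\begin{equation}\label{E:grid}
\PP\big(\lfloor x+U\rfloor\neq\lfloor y+U\rfloor\big)\leq\min\{1,\Vert x-y\Vert\},
\end{equation}
because the $j$th coordinates differ with probability $\min\{1,|x_j-y_j|\}$.

\begin{proposition}\label{P:radial}
We have $H(\rho_n)=o(n)$.
\end{proposition}

\begin{proof}
By Corollary \ref{C:tight}(1),
$$\delta_n:=\max_{1\leq i\leq n}\EE\big[\min\{1,\Vert\Delta_{n,i}\Vert/n\}\big]\longrightarrow0.$$
Fix $n$ with $\delta_n\leq1/3$. Let $U$ be uniform in $[0,1)^d$ and independent of the walk, and set
$$Z:=\left\lfloor\frac{r(w_n)}{n}+U\right\rfloor,\qquad Z_i:=\left\lfloor\frac{r(w_{i-1})+r(w_{i,n})}{n}+U\right\rfloor\quad(1\leq i\leq n).$$
Then $Z_i$ is a function of $(U,\hat g_i)$, and by \eqref{E:grid} the event $E_i:=\{Z\neq Z_i\}$ has probability at most $\delta_n$.

The triple $(U,\hat g_i,g_i^{E_i})$ determines $Z$. Indeed, if $g_i^{E_i}=*$ then $Z=Z_i$, and otherwise the triple contains $U$ and all $n$ increments. By \eqref{E:reveal} and Lemma \ref{L:rare},
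$$H(Z\mid U,\hat g_i)\leq H(g_i^{E_i})\leq\psi(\delta_n).$$
Applying Lemma \ref{L:Han} for each fixed value of $U$ and integrating, we obtain
$$H(Z\mid U)\leq\sum_{i=1}^nH(Z\mid U,\hat g_i)\leq n\,\psi(\delta_n).$$
Finally, $(U,Z)$ confines $r(w_n)$ to a cube of side $n$, which leaves at most $(n+1)^d$ values for $\rho_n$. Since $\rho_n$ is independent of $U$, inequality \eqref{E:reveal} yields
\[H(\rho_n)=H(\rho_n\mid U)\leq n\,\psi(\delta_n)+d\log(n+1)=o(n).\qedhere\]
\end{proof}

\subsection{Locating the walk}

Discreteness is used only in the next statement.

\begin{proposition}\label{P:locate}
If $\Gamma$ is discrete in $G$, then $H(w_n\mid\xi,\rho_n)=o(n)$.
\end{proposition}

\begin{proof}
Let $x_n:=s(\xi)\exp(\rho_n)$, which is a function of $(\xi,\rho_n)$. Since $r(w_n)-\rho_n$ lies in $[0,1)^d$, Corollary \ref{C:tight}(2) shows that the family $x_n^{-1}w_n$ is tight. Given $\delta\in(0,1/3]$, choose a compact $Q\subseteq G$ with $\PP(w_n\notin x_nQ)\leq\delta$ for all $n$.

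By discreteness, $m:=\#(\Gamma\cap Q^{-1}Q)$ is finite. Any translate $xQ$ contains at most $m$ elements of $\Gamma$, because $\gamma,\gamma'\in xQ$ implies $\gamma^{-1}\gamma'\in Q^{-1}Q$.

Fix $n$, and put $E:=\{w_n\notin x_nQ\}$ and $Y:=(g_1^E,\dots,g_n^E)$. If $Y=(*,\dots,*)$, then $w_n\in\Gamma\cap x_nQ$. Otherwise $Y$ determines $w_n$. So $(\xi,\rho_n,Y)$ leaves at most $m$ values for $w_n$, and by \eqref{E:reveal} and Lemma \ref{L:rare},
$$H(w_n\mid\xi,\rho_n)\leq H(Y)+\log m\leq n\,\psi(\delta)+\log m.$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

We can now prove the general form of the theorem. It covers \cite[Theorem 5.8]{CFFT25}, whose statement also asks that the reflected measure be contracting.

\begin{theorem}\label{T:main}
Let $\Gamma$ be a discrete subgroup of a connected semisimple Lie group $G$ with finite center. If a probability measure $\mu$ on $\Gamma$ is totally irreducible, contracting and of finite entropy, then the Poisson boundary of $(\Gamma,\mu)$ is $(G/P,\nu)$, where $\nu$ is the hitting measure.
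\end{theorem}

\begin{proof}
We saw in Section \ref{S:hitting} that $(G/P,\nu)$ is a $\mu$-boundary. By \eqref{E:reveal} and Propositions \ref{P:radial} and \ref{P:locate},
$$H(w_n\mid\xi)\leq H(\rho_n)+H(w_n\mid\xi,\rho_n)=o(n).$$
By Theorem \ref{T:criterion}, it is the Poisson boundary.
\end{proof}

The measure in Theorem \ref{T:intro} is totally irreducible and contracting, as recalled in Section \ref{S:hitting}, so that theorem is a special case.

\end{document}
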